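\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{restated}{Theorem~\ref{thm:main} (restated)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}
\DeclareMathOperator{\sn}{sn}

\title{Directed Acyclic Outerplanar Graphs\\ Have Stack Number at Most Eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stack layout of a directed acyclic graph lists the vertices in topological order and splits the edges into stacks, that is, into sets containing no two edges with alternating endpoints.
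Jungeblut, Merker and Ueckerdt [FOCS 2023] showed that $24776$ stacks suffice for every directed acyclic outerplanar graph, settling a conjecture of Heath, Pemmaraju and Trenk [SIAM J.\ Computing, 1999].
We give a short proof of their theorem that uses no earlier results on stack layouts and lowers the bound to~$11$.
The proof is a single induction, in which an edge is repeatedly replaced by a greedily chosen strip of triangles together with the fans around its two endpoints.
\end{abstract}

\section{Introduction}

Let $G$ be a directed acyclic graph, or DAG.
An ordering $\prec$ of its vertices is \emph{topological} if the tail of every edge precedes its head.
Two edges \emph{cross} if they have four distinct endpoints and these alternate along $\prec$, and a set of edges without crossings is a \emph{stack}.
The \emph{stack number} $\sn(G)$ is the least $k$ such that, for some topological ordering, $E(G)$ can be partitioned into $k$ stacks.

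Without directions, one stack suffices for any outerplanar graph, as the vertices can be listed along the outer face~\cite{BK79}.
This ordering is usually not topological.
For instance, the $4$-cycle formed by the directed paths $(a,b,d)$ and $(a,c,d)$ has a crossing in both of its topological orderings.
Planar DAGs may even need a linear number of stacks~\cite{HPT99}.
The following was open for more than twenty years.

\begin{conjecture}[Heath, Pemmaraju and Trenk~\cite{HPT99}]\label{conj}
There is a constant $k$ such that $\sn(G)\le k$ for all outerplanar DAGs $G$.
\end{conjecture}

Jungeblut, Merker and Ueckerdt~\cite{JMU25} proved Conjecture~\ref{conj} with $k=24776$.
We are not aware of another proof or of a smaller constant.

\paragraph{Our results.}
We give an elementary, self-contained proof with a much smaller constant.

\begin{theorem}\label{thm:main}
Every outerplanar DAG $G$ has $\sn(G)\le 11$.
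\end{theorem}

The idea is to grow the layout from a single edge.
To process an edge from $s$ to $t$, we follow a strip of triangles, which we call a \emph{ladder}, away from this edge.
We choose the ladder so that all its rungs point from the side of $s$ to the side of $t$.
One side can then be inserted next to $s$ and the other next to $t$, so that all rungs run alongside the original edge.
A greedy choice of the ladder ensures that two stacks suffice for its rungs.

It remains to let different ladders share stacks, and here the obstacle is a vertex that lies on many ladders.
We avoid this by adding the entire fans around $s$ and $t$ in the same step.
Then every vertex lies on at most three ladders, which allows us to color the ladders with five colors.
Each color takes two stacks, and one further stack holds all remaining edges.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation.
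Section~\ref{sec:proof} contains the whole proof: two lemmas describing one step, followed by the induction.
Section~\ref{sec:conclusion} lists open problems.

\subsection{Related Work}

\paragraph{Stack layouts of outerplanar DAGs.}
Heath, Pemmaraju and Trenk~\cite{HPT99} showed that one stack is enough for directed trees and two for unicyclic DAGs.
Bhore, Da Lozzo, Montecchiani and N\"ollenburg~\cite{BDMN23} treated several further classes, such as internally triangulated upward outerpaths ($16$ stacks).
N\"ollenburg and Pupyrev~\cite{NP23} obtained $4$ stacks for single-source outerplanar DAGs, and $64$ for outerpath DAGs and for so-called monotone outerplanar DAGs.
They also found an outerplanar DAG that needs $4$ stacks.

The proof in~\cite{JMU25} reduces the general case to the monotone one.
It builds a directed $H$-partition whose quotient has monotone blocks, lays out these blocks, expands the parts again, and reassembles the result along a block-cut tree.
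Besides the theorem of N\"ollenburg and Pupyrev, it relies on Davies' bound for coloring circle graphs~\cite{Davies22} and on the star arboricity of outerplanar graphs~\cite{HMS96}.
Our proof needs neither the reduction nor any of these three results.
A second theorem of~\cite{JMU25}, which we do not revisit, states that directed acyclic $2$-trees have unbounded stack number.

\paragraph{Origins of the ideas.}
Cutting the layout of the subgraph attached to an edge into a portion around each endpoint is the inductive scheme of~\cite{NP23}.
From~\cite{JMU25} we take the idea of expanding vertices into intervals.
That paper also keeps a vertex whose position is forced between its two parents together with the younger parent.
The tie-breaking rule for our ladders and the runs in Lemma~\ref{lem:broom} adapt this device.
Exhausting the neighbors of old vertices before moving on, so that stacks can be reused, is familiar from the level-by-level layouts of undirected planar graphs by Heath~\cite{Heath84} and Yannakakis~\cite{Yann89}.

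\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
We write $u\to v$ for an edge with tail $u$ and head $v$.
The edges of a path may point either way unless the path is called directed.
Orderings are read from left to right, and an \emph{interval} is a set of consecutive vertices.
We will often use that an edge with both endpoints in an interval can only be crossed by edges with an endpoint in that interval.

\paragraph{Maximal outerplanar DAGs.}
Any outerplanar DAG can be extended to a maximal outerplanar one by directing the added edges along a topological ordering.
This does not decrease the stack number.
So from now on, $G$ is a maximal outerplanar DAG with at least two vertices, that is, a single edge or a triangulated polygon.

Fix an edge on the outer face as the \emph{base edge}.
Crossing the triangles one at a time, we obtain $G$ from the base edge by repeatedly adding a new vertex adjacent to both endpoints of an existing edge $e$.
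This vertex is the \emph{child} of $e$, and every edge has at most one child.
Whenever we \emph{add} a child to a subgraph, we also add its two edges to the endpoints of $e$.

Let $G_e$ be the subgraph obtained from $e$ by adding children as long as possible.
Thus $G_e=G$ for the base edge, and $G_e$ is just $e$ if $e$ has no child.
If we stop adding children early, at a subgraph $K$, then $G_e$ arises from $K$ by \emph{gluing} $G_f$ onto each edge $f$ of $K$ whose child is still missing.
By this we mean that $G_e$ is the union of $K$ and these graphs $G_f$, that each of them meets $K$ exactly in $f$, and that they are pairwise disjoint outside $K$.

\section{Outerplanar DAGs have Stack Number at Most Eleven}\label{sec:proof}

Each step of our induction adds two \emph{brooms} joined by a ladder, as in Figure~\ref{fig:core}.
We first order a single broom, then choose the ladder, and finally assign the stacks.

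\subsection{Brooms}

\begin{definition}
A \emph{broom} with \emph{center} $t$ is a DAG consisting of the vertex $t$, a path $(w_1,\dots,w_n)$ avoiding $t$, called the \emph{rim}, and edges between $t$ and $w_1,\dots,w_h$ for some $1\le h\le n$, called the \emph{spokes}.
Its \emph{handle} is the path $(t,w_h,w_{h+1},\dots,w_n)$.
The single vertex $t$ also counts as a broom, with empty rim and handle $(t)$.
\end{definition}

\begin{lemma}\label{lem:broom}
Every broom with handle $(q_0,\dots,q_\ell)$ has a topological ordering with the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} The rim edges whose endpoints are not consecutive can be partitioned into two crossing-free matchings.
\item\label{B2} If $q_i\to q_{i+1}$, then all of $q_0,\dots,q_i$ precede all of $q_{i+1},\dots,q_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=q_0$ be the center and $(w_1,\dots,w_n)$ the rim.
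Call a rim vertex \emph{left} if the broom contains a directed path from it to $t$, and \emph{right} otherwise.
Starting with $t$, we insert $w_1,\dots,w_n$ in turn.
A left vertex $w_i$ goes to the left end of the current ordering and a right vertex $w_i$ to the right end, unless this makes the edge between $w_{i-1}$ and $w_i$ point backwards.
There are two such exceptions.
\begin{itemize}
\item If $w_i$ is left and $w_{i-1}\to w_i$, then $w_{i-1}$ is left too, and we put $w_i$ directly after $w_{i-1}$.
\item If $w_i$ is right and $w_i\to w_{i-1}$, then $w_{i-1}$ is right too, and we put $w_i$ directly before $w_{i-1}$.
\end{itemize}
All rim edges now point forwards.
Moreover, left vertices precede $t$ and right vertices follow $t$.
In-neighbors of $t$ are left, and out-neighbors of $t$ are right by acyclicity, so the ordering is topological.

Cut the rim before each vertex that was inserted at an end, and call the resulting subpaths $R_1,R_2,\dots$ \emph{runs}.
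Each run is appended as an interval at one end of the ordering built so far, with its vertices in path order from the outside in.
In particular, every edge within a run has consecutive endpoints.
Let $f_j$ be the rim edge between $R_j$ and $R_{j+1}$.
The interval $\{t\}\cup R_1\cup\dots\cup R_{j+1}$ contains both endpoints of $f_j$ and no endpoint of $f_{j+2},f_{j+3},\dots$.
Hence the $f_j$ with odd $j$ form a crossing-free matching, and so do those with even $j$.
This proves~\ref{B1}.

For~\ref{B2}, let $q_i\to q_{i+1}$.
Any path from one of $q_{i+1},\dots,q_\ell$ to $t$ visits $q_{i+1}$ and later $q_i$, so by acyclicity it is not directed.
Thus $q_{i+1},\dots,q_\ell$ are right, which settles the case $i=0$.
If $i\ge1$, then $q_i$ is the predecessor of $q_{i+1}$ on the rim, so $q_{i+1}$ starts a run.
This run and all later ones are appended at the right end, after $q_0,\dots,q_i$ have been placed.
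\end{proof}

We also need the mirror image of Lemma~\ref{lem:broom}, obtained by reversing all edges, applying the lemma, and reversing the ordering.
It gives every broom with handle $(p_0,\dots,p_k)$ a topological ordering satisfying~\ref{B1} and
\begin{enumerate}[label=\textup{(B2$'$)}]
\item\label{B2r} If $p_{i+1}\to p_i$, then all of $p_{i+1},\dots,p_k$ precede all of $p_0,\dots,p_i$.
\end{enumerate}

\subsection{Ladders}

\begin{lemma}\label{lem:core}
For every edge $e=s\to t$ of $G$, the graph $G_e$ contains disjoint brooms $A$ and $B$ with centers $s$ and $t$, and a set $L\ni e$ of edges directed from $A$ to $B$, with the following properties.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} $G_e$ arises from $A\cup B\cup L$ by gluing $G_f$ onto every rim edge $f$ of $A$ and $B$.
\item\label{L2} $A$ and $B$ have topological orderings satisfying~\ref{B1} such that $L$ can be partitioned into two stacks when $A$ is placed before $B$.
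\end{enumerate}
\end{lemma}

We call $L$ the \emph{ladder} of $e$ and its edges \emph{rungs}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  v/.style={circle,draw,inner sep=0pt,minimum size=15pt,font=\scriptsize},
  rung/.style={blue}, rim/.style={very thick,orange}, spoke/.style={dashed}]
\node[v] (s) at (0.7,0) {$s$};
\node[v] (p1) at (3.3,0) {$p_1$};
\node[v] (t) at (0,1.4) {$t$};
\node[v] (q1) at (1.4,1.4) {$q_1$};
\node[v] (q2) at (2.7,1.4) {$q_2$};
\node[v] (q3) at (4,1.4) {$q_3$};
\node[v] (z1) at (0.8,2.6) {$z_1$};
\node[v] (z2) at (-0.6,2.6) {$z_2$};
\foreach \x/\y in {s/t,s/q1,s/q2,p1/q2,p1/q3} \draw[->,rung] (\x)--(\y);
\foreach \x/\y in {p1/s,t/q1,z1/t,t/z2} \draw[->,spoke] (\x)--(\y);
\foreach \x/\y in {z1/z2,z1/q1,q2/q1,q2/q3} \draw[->,rim] (\x)--(\y);
\begin{scope}[shift={(5.6,0.8)}]
\node[v] (P1) at (0,0) {$p_1$};
\node[v] (S) at (1,0) {$s$};
\node[v] (Z1) at (2.6,0) {$z_1$};
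\node[v] (T) at (3.6,0) {$t$};
\node[v] (Z2) at (4.6,0) {$z_2$};
\node[v] (Q2) at (5.6,0) {$q_2$};
\node[v] (Q1) at (6.6,0) {$q_1$};
\node[v] (Q3) at (7.6,0) {$q_3$};
\foreach \x/\y in {S/T,S/Q1,S/Q2,P1/Q2,P1/Q3} \draw[->,rung] (\x) to[bend left=50] (\y);
\foreach \x/\y in {P1/S,T/Q1,Z1/T,T/Z2} \draw[->,spoke] (\x) to[bend right=50] (\y);
\foreach \x/\y in {Z1/Z2,Z1/Q1,Q2/Q1,Q2/Q3} \draw[->,rim] (\x) to[bend right=60] (\y);
\end{scope}
\end{tikzpicture}
\caption{The subgraph from Lemma~\ref{lem:core} (left) and its ordering (right). Rungs are thin and blue, spokes are dashed, and rim edges are thick and orange. The only tail rung is $p_1\to q_2$. The runs of $B$ are $(z_2)$, $(z_1)$, $(q_1,q_2)$ and $(q_3)$.}
\label{fig:core}
\end{figure}

\begin{proof}
\emph{Construction of $L$.}
We choose rungs $e_0,\dots,e_m$ of two types, starting with $e_0=e$, which we declare a \emph{head rung}.
Suppose that $e_{i-1}=u\to v$ has a child $x$, and add $x$.
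The triangle on $u,v,x$ is not a directed cycle, so at least one of $u\to x$ and $x\to v$ is an edge.
We let $e_i$ be either the \emph{head rung} $u\to x$, which has a new head, or the \emph{tail rung} $x\to v$, which has a new tail.
If both exist, we keep the type of $e_{i-1}$.
We stop at a rung $e_m$ without a child and put $L=\{e_0,\dots,e_m\}$.
The other edges added so far form two disjoint paths: a path $(p_0,\dots,p_k)$ through the tails and a path $(q_0,\dots,q_\ell)$ through the heads, where $p_0=s$ and $q_0=t$.

\smallskip
\emph{Construction of $A$ and $B$.}
If $\ell=0$, let $B$ be the vertex $t$.
Otherwise, start with the edge between $t$ and $q_1$, and keep adding the child of the newest edge at $t$ until that edge has no child.
Let $z_1,\dots,z_r$ be the vertices added in this way, where possibly $r=0$.
Then $(z_r,\dots,z_1,q_1,\dots,q_\ell)$ is the rim of a broom $B$ with center $t$ and handle $(q_0,\dots,q_\ell)$.
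In the same way we get a broom $A$ with center $s$ and handle $(p_0,\dots,p_k)$.
We have added the child of every rung and every spoke that has one, and of no rim edge.
This gives~\ref{L1}.

\smallskip
\emph{Two stacks for $L$.}
Order $A$ so that \ref{B1} and~\ref{B2r} hold, order $B$ so that \ref{B1} and~\ref{B2} hold, and place $A$ before $B$.
The type of the rungs changes only when it has to.
So with $u,v,x$ as above, we have the following.
\begin{itemize}
\item If $e_{i-1}$ is a head rung and $e_i$ is a tail rung, then $x\to u$.
By~\ref{B2r}, the tails of $e_i,\dots,e_m$ precede the tails of $e_0,\dots,e_{i-1}$.
\item If $e_{i-1}$ is a tail rung and $e_i$ is a head rung, then $v\to x$.
By~\ref{B2}, the heads of $e_i,\dots,e_m$ follow the heads of $e_0,\dots,e_{i-1}$.
\end{itemize}
Now take two rungs of the same type.
If the type does not change between them, they share an endpoint.
Otherwise both changes occur between them, so the later rung starts further left and ends further right than the earlier one.
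In neither case do they cross.
Hence the head rungs form one stack and the tail rungs another, proving~\ref{L2}.
\end{proof}

\subsection{Eleven Stacks Suffice}

\begin{restated}
Every outerplanar DAG $G$ has $\sn(G)\le 11$.
\end{restated}

\begin{proof}
As in Section~\ref{sec:prelim}, let $G$ be maximal outerplanar with a fixed base edge.
We grow a subgraph $G'$ of $G$ together with a topological ordering.
Every edge of $G'$ is either a spoke, or a rung of one of the ladders added so far, or \emph{open}, and $G$ arises from $G'$ by gluing $G_f$ onto every open edge $f$.
Spokes are uncolored.
Every other edge has one of five colors, and all rungs of a ladder have the same color.
We maintain four invariants.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} No two spokes cross.
\item\label{I2} Two edges of the same color cross only if they are rungs of the same ladder.
\item\label{I3} No open edge shares an endpoint with another edge of its color.
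\item\label{I4} At most three colors appear at each vertex.
\end{enumerate}
Initially $G'$ is the base edge, which is open and has an arbitrary color.

\smallskip
\emph{One step.}
Take an open edge $e=s\to t$, say of color $c$, and add the brooms $A$, $B$ and the ladder $L$ from Lemma~\ref{lem:core} to $G'$.
The edge $e$ becomes a rung, and the rim edges of $A$ and $B$ become open; by~\ref{L1}, this preserves the gluing property.
In the current ordering, replace $s$ and $t$ by the orderings of $A$ and $B$ from~\ref{L2}.
Then $A$ and $B$ are intervals whose only old vertices are $s$ and $t$.
The old vertices keep their relative order, and $A$ precedes $B$, so the new ordering is topological.

All rungs in $L$ get color $c$.
By~\ref{I4}, there are two colors that do not appear at $s$, and in particular differ from $c$.
We use one for each of the two matchings in $A$ given by~\ref{B1}.
The remaining rim edges of $A$, whose endpoints are consecutive, are colored one by one, each avoiding $c$ and the colors of its at most two neighbors on the rim.
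The rim of $B$ is colored likewise, with $t$ in place of $s$.

\smallskip
\emph{The invariants are preserved.}
Crossings between old edges are unaffected by the step.
Every spoke with an endpoint in the interval $A$ is incident to $s$, so no spoke crosses a spoke of $A$.
The same holds for $B$, which gives~\ref{I1}.

For~\ref{I2}, let $f$ and $g$ be crossing edges of the same color, at least one of them new.
Suppose first that one of them, say $f$, is a new rim edge, by symmetry in $A$.
Its endpoints are not consecutive, so its color does not appear at $s$.
As $g$ has an endpoint in $A$, it is an old edge at $s$, a rung in $L$, or a rim edge of $A$.
Edges of the first two kinds have colors appearing at $s$.
So $g$ is a rim edge of $A$, again with non-consecutive endpoints.
But then $f$ and $g$ belong to the same crossing-free matching, a contradiction.

Hence we may assume that $f\in L$ and that $g$ is either in $L$, as allowed, or an old edge of color $c$ other than $e$.
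In the latter case, \ref{I3} before the step shows that $g$ has no endpoint in $A\cup B$.
Since both $e$ and $f$ run from the interval $A$ to the interval $B$, the edge $g$ crosses $e$ as well.
This contradicts~\ref{I2} before the step, because $e$ was open.

Finally, we check~\ref{I3} and~\ref{I4} at each vertex.
The only new colored edges at old vertices are rungs at $s$ or $t$.
Their color $c$ was already present there, and by~\ref{I3} it is not the color of an edge there that remains open.
At a new vertex, the colored edges are rungs of color $c$ and at most two rim edges, whose colors differ from $c$ and from each other.

\smallskip
\emph{Counting stacks.}
Each edge is processed at most once, so eventually no edge is open and $G'=G$.
By~\ref{I1}, the spokes form one stack.
Every ladder splits into two stacks by~\ref{L2}, since later steps do not change the relative order of its vertices.
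By~\ref{I2}, all ladders of one color can share the same two stacks.
In total, $\sn(G)\le 1+5\cdot2=11$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

Together with the lower bound from~\cite{NP23}, Theorem~\ref{thm:main} leaves a small gap in the following question from~\cite{JMU25}.

\begin{problem}
Which number between $4$ and $11$ is the maximum stack number of an outerplanar DAG?
\end{problem}

Our proof uses outerplanarity only through the fact that each edge has at most one child, so that ladders and fans never branch.
With two children per edge, no constant bound holds~\cite{JMU25}.
The graphs showing this are not upward planar, that is, they have no plane drawing with all edges pointing upwards.
To our knowledge, the following questions from~\cite{JMU25} and~\cite{NP89}, respectively, remain open.

\begin{problem}
Does a constant number of stacks suffice for all upward planar $2$-trees? Does it suffice for all upward planar graphs?
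\end{problem}

\end{document}
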